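\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gr}{\mathrm{gr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Smoothings of Fano varieties with effective $T^1$]{Smoothings of normal crossing Fano varieties with effective $T^1$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D15, 14D06, 14J45.}

\begin{abstract}
Let $X$ be a complex Fano variety with normal crossing singularities. We prove that $X$ is the central fiber of a divisorially log terminal degeneration if and only if $T^1_X$ has a section which is not identically zero on the minimal stratum of $X$. In this case the deformations of $X$ are unobstructed, however singular or non-reduced the zero locus of the section may be.
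\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the problem of deciding which Fano varieties $X$ with normal crossing singularities occur as the central fiber of a degeneration $\sX\to\Delta$ over a smooth curve. Near the singular locus $D$ of $X$, such a family has an equation
\[
x_0\cdots x_k=t\,g,
\]
and the restrictions of the functions $g$ to $D$ form a section $s$ of the line bundle $T^1_X$. The question is which sections come from a family.

The total space is smooth along $X$ exactly when $s$ has no zeros. The existence of such a section is Friedman's $d$-semistability condition~\cite{Fr83}. Using logarithmic deformations, as in the work of Kawamata and Namikawa~\cite{KN94}, Tziolas~\cite{Tz15} proved that every $d$-semistable Fano variety has a smoothing with smooth total space. However, degenerations with smooth total space and Fano central fiber are scarce~\cite{Fu90},~\cite{Lo19}. Even the degeneration of a quadric surface to two planes is excluded. The class that replaces them in the minimal model program consists of the families for which $(\sX,X)$ is divisorially log terminal (dlt). For these, $s$ may have zeros, provided that it does not vanish on a whole stratum of $X$.

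The known results for sections with zeros all impose further conditions. Tziolas showed that $X$ is smoothable if $T^1_X$ is globally generated and $H^1(T^1_X)=0$, and he asked whether $\mathrm{Def}(X)$ is always smooth. Felten, Filip and Ruddat~\cite{FFR21} removed the cohomological condition, assuming that $X$ has a transversal anticanonical divisor and that the zero locus of $s$ is transversal to the strata. Their proof rests on a Hodge--de Rham degeneration theorem for toroidal local models. Felten and Zach~\cite{FZ26} have recently studied non-toroidal models. They found that the required Hodge theoretic properties hold in many examples of surfaces, but not in general.

We show that for Fano varieties none of these conditions is needed to construct a family. The variety $X$ has a unique minimal stratum $W$ (Lemma~\ref{snc}), and the main result is the following.

\begin{theorem}\label{main}
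Let $X$ be a singular complex Fano variety with normal crossing singularities. The following are equivalent.
\begin{enumerate}
\item $T^1_X$ has a section which is not identically zero on $W$.
\item $X$ is the central fiber of a flat projective family $\sX\to\Delta$ such that $(\sX,X)$ is dlt.
\end{enumerate}
If they hold, then $\mathrm{Def}(X)$ is smooth, every section of $T^1_X$ comes from a family, and $X$ deforms to a Fano variety with canonical singularities.
\end{theorem}

There is no restriction on the dimension or on the number of components. The obstruction space $H^1(T^1_X)$ need not vanish under (1) (Example~\ref{ex1}), and without (1) the space $\mathrm{Def}(X)$ can be reducible (Example~\ref{ex2}).

The contents of the sections are as follows.

In section 3 we study an effective line bundle $L$ on a log Fano manifold. Theorem~\ref{lines} shows that a class in $H^1(L)$ is determined by its restrictions to the formal neighborhoods of finitely many lines of a very special kind. The lines come from the codimension two components of the irrelevant locus of a Cox ring, and they are identified by a discrepancy computation. This is close in spirit to Shokurov's counting of discrepancies and to Casagrande's use of Mori programs on Fano manifolds~\cite{Ca12}.

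In section 4 we prove that $\mathrm{Def}(X)$ is smooth. By section 3 it is enough to show that an obstruction vanishes near each of these lines. If the normal directions to a line are not positive, then its formal neighborhood in $X$ is a linear model whose deformations can be written down. The main difficulty is a line in the triple locus with a positive normal direction. We prove that such a line lies in a projective plane, and we use the formal neighborhood of the plane instead.

In section 5 we deduce Theorem~\ref{main} and a criterion for the general fiber to be smooth. Section 6 contains the two examples.

Theorem~\ref{main} does not decide in all cases whether $X$ deforms to a \emph{smooth} variety. Under (1) it reduces this question to the general fiber of a single smooth family. It says nothing about smoothings which are not dlt, such as those of Example~\ref{ex2}.

\section{Terminology-Notation.}

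We work over $\mathbb{C}$ and often write line bundles additively. A normal crossing Fano variety is a connected projective variety $X$ with normal crossing singularities such that $H=\omega_X^{-1}$ is ample. We assume that its singular locus $D$ is not empty, and we write $L$ for the line bundle $T^1_X=\mathcal{E}xt^1(\Omega_X,\sO_X)$ on $D$. A stratum is the closure of a connected component of a locus where $X$ has a given number of branches. The strata of a simple normal crossing pair $(Y,\sum B_i)$ are $Y$ and the components of the intersections of the $B_i$. Log discrepancies are denoted by $a(v;Y,B)$, and the formal completion of $Y$ along $K$ by $\hat{Y}_K$.

\begin{lemma}[cf.~\cite{Fuj14}]\label{snc}
The irreducible components $X_0,\dots,X_r$ of $X$ are smooth, and every intersection $X_I=\bigcap_{i\in I}X_i$ is nonempty and connected. In particular $W=X_0\cap\dots\cap X_r$ is the only minimal stratum.
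\end{lemma}
\begin{proof}
By~\cite[Theorem 1.11]{Fn14}, the ideal sheaf of a union of strata has no $H^1$, so every such union is connected. Hence there is a stratum $W$ contained in all the others. It is smooth and Fano, hence simply connected. Its preimage in the normalization of $X$ is \'etale over it, so it is a disjoint union of copies of $W$. The same vanishing theorem, applied to the normalization with its conductor, shows that these copies lie on different components. Thus each $X_i$ is smooth along $W$. Its singular locus is a union of strata, and so it is empty. Finally, every component of the smooth variety $X_I$ contains $W$.
\end{proof}

The component $X_i$ cuts out a Cartier divisor on the union of the other components. Let $N_i$ be the corresponding line bundle. Then $L=\sum_iN_i|_D$ by~\cite{Fr83}. The other components cut out a simple normal crossing divisor $B$ on $X_I$, and $H|_{X_I}=-(K_{X_I}+B)$.

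We will use the following vanishing theorem.
\begin{theorem}[Tziolas~\cite{Tz15}]\label{tz}
If $X$ is a normal crossing Fano variety, then $H^2(T_X)=H^2(\sO_X)=0$.
\end{theorem}

Let $A'\to A$ be a surjection of local Artin rings with kernel $\mathbb{C}$, and let $X_A$ be a deformation of $X$ over $A$. The isomorphism classes of local liftings of $X_A$ to $A'$ form a torsor under $L$. We call its class $\xi\in H^1(D,L)$ the \emph{obstruction} of $X_A$. Since $H^2(T_X)=0$, the deformation $X_A$ lifts if and only if $\xi=0$. If the completion of $X_A$ along a closed subset $K\subset D$ lifts, then $\xi$ vanishes on $\hat{D}_K$.

We also recall the standard smoothness criterion: a deformation functor is unobstructed if it receives a morphism from an unobstructed one which is surjective on tangent spaces.

\section{Lines on log Fano manifolds.}

In this section $Y$ is a smooth projective variety and $B=\sum B_i$ is a simple normal crossing divisor such that $H=-(K_Y+B)$ is ample. We fix a line bundle $L$ with a section $s$ which is not identically zero on any stratum. The group $\mathrm{Pic}(Y)$ is free, and $\Lambda$ denotes the subgroup generated by $H$, $L$ and the $B_i$.

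\begin{definition}\label{ruling}
A \emph{ruling} consists of a stratum $S=\bigcap_{i\in J}B_i$, a prime divisor $E\subset S$, and a $\PP^1$-bundle structure on a smooth dense open subset of $E$ whose fibers $\ell$ satisfy
\[
H\cdot\ell=1,\quad E\cdot\ell=-1,\quad L\cdot\ell<0,\quad B_i\cdot\ell<0\ \ (i\in J),\quad B_i\cap\ell=\emptyset\ \ (i\notin J).
\]
We call the fibers \emph{lines}. Their normal bundle in $S$ is $\sO^a\oplus\sO(-1)$, where $a=\dim S-2$.

Let $G\geq E$ be an effective divisor on $S$ with $G\cdot\ell=-1$. An irreducible curve $C\subset S$ is \emph{$G$-parallel} if
\[
M\cdot C=(H\cdot C)(M\cdot\ell)\quad\text{for $M=G$ and for all }M\in\Lambda .
\]
We say that $G$ is \emph{admissible} if each of its components is covered by $G$-parallel curves, and either $G=E$ or $J\neq\emptyset$. The ruling is \emph{isolated} if, for every admissible $G$, the multiplicity of $E$ in $G$ is one and exactly one $G$-parallel curve passes through a general point of $E$.
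\end{definition}

\begin{theorem}\label{lines}
With the above assumptions the following hold.
\begin{enumerate}
\item $H^0(Y,L)\to H^0(B',L)$ is surjective for every divisor $0\leq B'\leq B$.
\item There are finitely many isolated rulings such that, if a general line $\ell$ is chosen in each of them, the map
$H^1(Y,L)\to\bigoplus_\ell H^1(\hat{Y}_\ell,L)$
is injective.
\end{enumerate}
\end{theorem}

The proof needs some preparation. We may assume that $\dim Y>0$. Put
\[
R=\bigoplus_{\lambda\in\Lambda}H^0(Y,\lambda),\qquad Z=\mathrm{Spec}\,R .
\]
Since $Y$ is of Fano type, its Cox ring is finitely generated~\cite{BCHM10} and has log terminal singularities~\cite{Br13},~\cite{GOST15}. The ring $R$ is its ring of invariants under a diagonalizable group. Hence $Z$ has rational singularities~\cite{Bo87}, and in particular it is Cohen--Macaulay. The torus torsor
$\pi\colon Z^\circ=\mathrm{Spec}_Y\bigoplus_\lambda\sO_Y(\lambda)\to Y$
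is open in $Z$. Its complement has codimension at least two and is the common zero locus of the sections of a large multiple of $H$. We have
\[
\bigoplus_\lambda H^1(Y,\lambda)=H^1(Z^\circ,\sO)=H^2_{Z\setminus Z^\circ}(R).
\]
For a codimension two component $P$ of $Z\setminus Z^\circ$, let $\xi_P$ be the restriction of a class $\xi$ in this module to the punctured spectrum of $\sO_{Z,P}$. As $Z$ is Cohen--Macaulay, $H^2$ with supports in codimension at least three vanishes. Therefore
\begin{equation}\label{detect}
\xi=0\quad\text{if and only if}\quad\xi_P=0\text{ for every }P.
\end{equation}

Choose a torus equivariant log resolution $q\colon Z'\to Z$, an isomorphism over $Z^\circ$, on which $\pi$ extends to a morphism $\phi\colon Z'\to Y$. Let $x_i\in R$ be the equation of $B_i$ and $B_Z=\mathrm{div}(\prod x_i)$. Let $v$ be the valuation of a divisor of $Z'$ over $P$, and $v_Y$ its restriction to $\mathbb{C}(Y)$. A generator $\alpha_\lambda$ of $\lambda$ at the center of $v_Y$ can be viewed as a rational function on $Z$. The product of $\alpha_H$, the dual generator of $K_Y+B$ and an invariant volume form on the torus does not depend on $\alpha_H$, and it generates $K_Z+B_Z$. Since $v$ is torus invariant, it follows that
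\begin{equation}\label{disc}
a(v;Z,B_Z)=v(\alpha_H)+a(v_Y;Y,B),
\end{equation}
where the last term is zero if $v_Y$ is trivial. Moreover $v(\alpha_H)\geq1$, because the sections of large multiples of $H$ vanish on $P$. In particular $(Z,B_Z)$ is purely log terminal at the generic point of $P$.

We call $P$ \emph{negative} if $\phi^*L$ is not nef on the fiber $q^{-1}(p)$ over a general point $p\in P$. In the next three lemmas $P$ is negative, and $\Sigma\subset Z$ is a general surface germ transversal to $P$ at $p$.

\begin{lemma}\label{l1}
The following hold.
\begin{enumerate}
\item $\Sigma$ is smooth and $P\not\subset B_Z$.
\item The map $\Sigma\dashrightarrow Y$ is resolved by a weighted blow up $\Sigma'\to\Sigma$ with weights $(m,1)$. Its exceptional curve $f$ maps birationally onto $\ell=\phi(q^{-1}(p))$, and $H\cdot\ell=1$, $L\cdot\ell<0$.
\item Let $v$ be the valuation of the divisor swept out by the curves $f$. The center $E$ of $v_Y$ is a divisor in the smallest stratum $S=\bigcap_{i\in J}B_i$ which contains it. If $e$ lifts a local equation of $E$ in $S$, then $v_Y$ is monomial in $e$ and the $x_i$, $i\in J$, with weights $1$ and $w_i\geq1$.
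\item For $\sigma\in H^0(Y,\lambda)$ we have $v(\sigma)=v_Y(\sigma)+m(\lambda\cdot\ell)$. In particular $B_i\cdot\ell=-w_i/m$ for $i\in J$, and $B_i\cap\ell=\emptyset$ for $i\notin J$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the smooth surface $q^{-1}(\Sigma)$ we have $\phi^*\lambda=-\Theta_\lambda$, where $\Theta_\lambda$ is the exceptional cycle whose coefficients are the orders of $\alpha_\lambda$. Let $f$ be an exceptional curve with $\phi^*L\cdot f<0$, and let $v$ be the corresponding valuation. The center of $v_Y$ lies in the zero locus of $s$. So it is not a stratum, and $a(v_Y;Y,B)\geq1$.

Take a curve germ $\Gamma'$ transversal to $f$ at a general point. Put $\Gamma=q(\Gamma')$ and write $q^*\Gamma=\Gamma'+\Theta$. Since $\phi^*H$ is nef and $\phi^*H\cdot f\geq1$, the cycle $\Theta_H-\Theta$ is anti-nef. Hence it is either zero or has all its coefficients positive. Let $\delta$ be its coefficient along $f$. By~(\ref{disc}),
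\[
a(f;\Sigma,B_Z|_\Sigma+\Gamma)=a(v_Y;Y,B)+\delta\geq1 .
\]
One minus this number is the coefficient of the different on $\Gamma'$. The different is effective, and it vanishes only if $\Sigma$ and $\Gamma$ are smooth and no other boundary component passes through the point~\cite[\S2.2, \S4.1]{Ko13}. This proves (1) and shows that $a(v_Y;Y,B)=1$ and $\Theta_H=\Theta$.

Consequently $\phi^*H\cdot f=1$, and $\phi$ contracts the other exceptional curves. As $f$ meets the strict transform of the smooth curve $\Gamma$, it is obtained by $m$ successive blow ups of points of that curve, for some $m\geq1$. Its coefficient in $\Theta$ is $m$. This gives (2). Comparing intersection numbers we get $\Theta_\lambda=(\lambda\cdot\ell)\Theta$, which is the formula in (4). The rest of (4) follows from $v(x_i)=0$.

Finally, $a(v_Y;Y,B)$ is at least the codimension of $E$ in $S$, so this codimension is one. The pair $(Y,B+\mathrm{div}\,e)$ is simple normal crossing at the generic point of $E$. Hence $v_Y(e)=1$ and $v_Y$ is a log canonical place of this pair, that is, a monomial valuation.
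\end{proof}

Let $G$ be an effective divisor on $S$, and let $g$ lift a local equation of $G$ to $Y$. Let $\sF^k\subset\sO_Y$ be the ideal generated by the monomials $g^b\prod_{i\in J}x_i^{m_i}$ with $b+\sum w_im_i\geq k$. It does not depend on the lift, since $w_i\geq 1$. The graded algebra $\gr_G=\bigoplus\sF^k/\sF^{k+1}$ is locally a polynomial algebra over $\sO_G$, and $\gr^k_G$ is a successive extension of the line bundles
\begin{equation}\label{pieces}
\sO_G\Big(-bG-\sum m_iB_i\Big),\qquad b+\sum w_im_i=k .
\end{equation}
The valuation $v_Y$ is that of the divisor $F=\mathrm{Proj}\,\gr_E$ on the weighted blow up of $Y$. The curves $f$ map to curves $\bar{f}$ which cover $F$.

We will use the following observation several times. Rational curves of $H$-degree one cannot break. So a one parameter family of them through a fixed point can be completed to a ruled surface with a contracted section. On this surface $H$ is nef and big, and every line bundle pulled back from the target is numerically a multiple of $H$. We call such a surface a \emph{cone}.

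\begin{lemma}\label{l2}
We have $m=1$ and $E\cdot\ell=-1$.
\end{lemma}
\begin{proof}
The curves $\ell$ cover $E$, and they have negative degree on the effective divisor of $s|_S$. Hence $E\cdot\ell=-d$ with $d\geq1$. Pulling back functions to $\Sigma'$ gives a nonzero map
\[
\theta\colon\gr^1_E|_f\longrightarrow\sO_{\Sigma'}(-f)/\sO_{\Sigma'}(-2f)\cong\sO_{\PP^1}(\lfloor1/m\rfloor).
\]
There is an exact sequence
\begin{equation}\label{gr1}
0\to\bigoplus_{w_i=1}\sO_E(-B_i)\to\gr^1_E\to\sO_E(-E)\to0 .
\end{equation}
If no $w_i$ equals $1$, then $d\leq\lfloor1/m\rfloor$ and we are done. Otherwise $m=1$, because $m$ divides every $w_i$.

Suppose that $d\geq2$. The summands of degree at least two of $\gr^1_E|_f$ form a nonzero subbundle, which is killed by $\theta$. Fix a general point $y\in E$. Each curve $\ell$ through $y$ thus determines a nonzero subspace of the fiber $\gr^1_E(y)$.

Only finitely many subspaces arise in this way. Indeed, on a cone of such curves with vertex $y$, the class $E-B_i$ is numerically $(1-d)H$ when $w_i=1$. Its $H^1$ vanishes by the Kawamata--Viehweg theorem, so~(\ref{gr1}) splits on the cone. The splitting gives the above subbundle on every fiber, and it is constant along the contracted section, which is a complete curve. So the subspace is constant on each irreducible component of the space of pointed curves through $y$.

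On the other hand, the value of $\theta$ at a point of $f$ over $y$ is given by the weight one coordinates of the corresponding point of $F$. Since the curves $\bar f$ cover $F$, it is a general linear form on $\gr^1_E(y)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l3}
The curves $\ell$ are the lines of an isolated ruling.
\end{lemma}
\begin{proof}
The quotients $\sigma/\sigma'$ of homogeneous elements of $R$ of equal degree which do not vanish on $P$ restrict to rational functions on $F$, constant on the curves $\bar f$. They generate a field of transcendence degree at least $\dim P-\mathrm{rank}\,\Lambda=\dim F-1$. Hence there are $\lambda\in\Lambda$ and $\sigma_0,\dots,\sigma_N\in H^0(Y,\lambda)$, not vanishing on $P$, such that the curves $\bar f$ are the components of the general fibers of the induced map
\[
\psi\colon F\dashrightarrow\PP^N .
\]
By Lemma~\ref{l1}, $v_Y(\sigma_\nu)=-\lambda\cdot\ell$ for all $\nu$.

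Let $G$ be admissible and $c=|J|$. Let $\beta\colon\tilde{Y}\to Y$ be the normalization of $\mathrm{Proj}\bigoplus\sF^k$. Let $\Xi$ be the $\mathbb{Q}$-Cartier divisor such that $\sF^k\sO_{\tilde Y}=\sO_{\tilde Y}(-k\Xi)$ for sufficiently divisible $k$. Exactly one component $\Xi_u$ of $\Xi$ lies over each component $G_u$ of $G$. Normalize its valuation $v_u$ by $v_u(\Xi)=1$. It is monomial, with weight $w_i$ on $x_i$ and weight $1/\mathrm{mult}_{G_u}G$ on the equation of $G_u$. Put $\eta=-\Xi-\beta^*H$.

\textbf{Step 1.} Let $C$ be a $G$-parallel curve and $\Psi$ a component of $\beta^{-1}(C)$ of dimension $c+1$. Then
\begin{equation}\label{eta}
\eta|_\Psi\text{ is nef},\qquad\eta^{c+1}\cdot\Psi=0,\qquad\eta^c\cdot\beta^*H\cdot\Psi>0 .
\end{equation}
Indeed, by~(\ref{pieces}), the pullback of $\gr_G^k(-kH)$ to the normalization of $C$ is a successive extension of line bundles of degree zero. So it is nef, and its number of independent sections is at most its rank, which is $O(k^c)$. Hence the corresponding tautological class on the weighted projective bundle over $C$ is nef and not big. It is ample on the fibers. The variety $\Psi$ is finite over the image of this bundle, and $\eta$ is the pullback of that class.

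\textbf{Step 2.} Every nonzero $\sigma\in H^0(Y,\lambda)$ satisfies $v_u(\sigma)\geq-\lambda\cdot\ell$ for all $u$. To see this, let $\tau=\min_uv_u(\sigma)$. The divisor $\beta^*\mathrm{div}\,\sigma-\tau\Xi$ is effective and does not contain some $\Xi_u$. Since $G_u$ is covered by $G$-parallel curves, the divisor does not contain some $\Psi\subset\Xi_u$ as in Step 1. Its class on $\Psi$ is $\tau\eta+(\tau+\lambda\cdot\ell)\beta^*H$. Intersecting with $\eta^c$ gives $\tau+\lambda\cdot\ell\geq0$.

\textbf{Step 3.} Let $G_u=E$, and suppose that its multiplicity in $G$ is greater than one. Then $J\neq\emptyset$. Every monomial which involves $e$ has smaller weight for $v_u$ than for $v_Y$, while $v_u(\sigma_\nu)\geq v_Y(\sigma_\nu)$ by Step 2. So the initial forms of the $\sigma_\nu$ for $v_Y$ do not involve $e$. Then $\psi$ is constant on the curves of $F$ along which only the coordinate $e$ varies. These curves are contracted in $Y$ and the curves $\bar f$ are not, a contradiction. Thus the multiplicity is one, and $\Xi_u$ coincides with $F$ over a dense open subset of $E$.

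Choose a general point $y\in E$ and a general point $\tilde y\in F$ over it. Let $C$ be any $G$-parallel curve through $y$. It lies in $E$, because $G\cdot C<0$. Let $\Psi\ni\tilde y$ be as in Step 1. By Step 2, $\psi|_\Psi$ is defined by effective divisors of class $-(\lambda\cdot\ell)\eta$, which is not big. Hence all the fibers of $\psi|_\Psi$ have positive dimension, and $\Psi$ contains the curve $\bar f$ through $\tilde y$. So $C$ is the image of this curve, and it is unique.

\textbf{Step 4.} It remains to find the $\PP^1$-bundle structure. By Lemma~\ref{l2} the divisor $G=E$ is admissible. So by Step 3 the normalized curves $\ell$ form a $\PP^1$-bundle $U$ over a smooth base which maps birationally to $E$. A general $\ell$ does not lie on a cone in $E$, since all the curves on a cone are $E$-parallel. After shrinking the base, $U\to E$ is therefore quasi-finite, and $U$ is open in the normalization of $E$. Now
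\[
K_U\cdot\ell=-2=(K_S+E)\cdot\ell ,
\]
so a general $\ell$ is disjoint from the conductor divisor. As $E$ is Gorenstein, $U\to E$ is an open immersion near $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}]
Let $Z'_P=Z'\times_Z\mathrm{Spec}\,\sO_{Z,P}$. It is a resolution of a rational surface singularity. If $P$ is not negative, then by~\cite[Theorem 12.1]{Li69} the bundle $\phi^*L$ is globally generated on $Z'_P$ and has no $H^1$.

(1) We must show that $H^1(L-B')\to H^1(L)$ is injective. This map is multiplication by the equation of $B'$. So a class $\xi$ in its kernel has $\xi_P=0$, unless $x_i$ vanishes on $P$ for some $B_i\leq B'$. In the latter case $P$ is not negative, by Lemma~\ref{l1}. Since $(Z,B_Z)$ is purely log terminal there, $B_Z$ is a regular curve in $\mathrm{Spec}\,\sO_{Z,P}$. Let $\Gamma\subset Z'_P$ be its strict transform. By global generation $H^0(Z'_P,\phi^*L)\to H^0(\Gamma,\phi^*L)$ is surjective, so $H^1(Z'_P,\phi^*L-\Gamma)=0$. The map $\xi\mapsto\xi_P$ factors through this group. Hence $\xi=0$ by~(\ref{detect}).

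(2) Take the rulings given by the negative components, and let $\xi\in H^1(Y,L)$ vanish on each $\hat{Y}_\ell$. If $P$ is not negative, then $\xi_P=0$ because $H^1(Z'_P,\phi^*L)=0$. If $P$ is negative, then $\phi^*\xi$ vanishes on the completion of $Z'$ along $q^{-1}(p)$. By the theorem on formal functions its image in $R^1q_*\phi^*L$ vanishes near $p$, and again $\xi_P=0$. We conclude by~(\ref{detect}).
\end{proof}

\section{Obstructions}

Throughout this section $X$ is a normal crossing Fano variety, and $s$ is a section of $L=T^1_X$ which is not identically zero on $W$. Then $s$ is not identically zero on any stratum contained in $D$. So section 3 applies to every component $Y=X_j\cap X_k$ of $D$.

\begin{theorem}\label{unob}
$\mathrm{Def}(X)$ is smooth.
\end{theorem}

We begin with four lemmas.

\begin{lemma}\label{mv}
The map $H^1(D,L)\to\bigoplus_{j<k}H^1(X_j\cap X_k,L)$ is injective.
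\end{lemma}
\begin{proof}
Order the pairs $j<k$ first by $k$ and then by $j$. Let $Y=X_j\cap X_k$, and let $D'$ be the union of the earlier components. Then $D'\cap Y$ is the reduced divisor $B'$ cut out by the $X_i$ with $i<k$, $i\neq j$. By Theorem~\ref{lines}(1) and the Mayer--Vietoris sequence, $H^1(D'\cup Y,L)$ injects into $H^1(D',L)\oplus H^1(Y,L)$. The lemma follows by induction.
\end{proof}

Now fix $Y=X_j\cap X_k$, an isolated ruling $E\subset S$ on $Y$, and a general line $\ell$ of it. Then $S=X_I$, where $I=J\sqcup\{j,k\}$. Put $n_i=N_i\cdot\ell$. We know that
\[
n_i<0\quad(i\in J),\qquad\sum_{i\in I}n_i=L\cdot\ell<0,
\]
but $n_j$ and $n_k$ may be positive.

\begin{lemma}\label{plane}
Suppose that $J\neq\emptyset$ and $n_j>0$, and let $S'=X_{I\setminus\{j\}}$. Then $n_j=1$, and there is a surface $\Pi\cong\PP^2$ in $S'$ with normal bundle $\sO^a\oplus\sO(-1)$ on which $X_j$ cuts out the line $\ell$. The surface $\Pi$ is disjoint from $X_i$ for $i\notin I$.
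\end{lemma}
\begin{proof}
The normal bundle of $\ell$ in $S'$ is an extension of $\sO(n_j)$ by $\sO^a\oplus\sO(-1)$. So all its summands have degree at least $-1$, and at most one is negative. The deformations of $\ell$ in $S'$ are therefore unobstructed, and they form an irreducible proper family $V$ of rational curves of $H$-degree one.

Since $J\neq\emptyset$, we have $S'\subset D$, and the curves of $V$ lie in the divisor of $s|_{S'}$. Hence a general one has exactly one negative normal summand. So they sweep out a prime divisor $E'\supset E$ of $S'$, and $E'\cdot\ell<0$. The differential of the equation of $E'$ is a nonzero map from the normal bundle of a general member to $\sO(E')$. Therefore $E'\cdot\ell=-1$.

By a dimension count, the curves of $V$ through any point of $E'$ form a family of dimension at least $n_j$. So every point of $G=E'|_S$ is the vertex of a cone in $E'$. The image of the cone meets the divisor $S\subset S'$ in a set which contains a curve through the vertex. Since $\Lambda$ and $G$ are restricted from $S'$, this curve is $G$-parallel. Thus $G$ is admissible. As the ruling is isolated, $G-E$ does not contain $E$. It has degree zero on $\ell$, so it is disjoint from $\ell$. Hence there is a dense open union of lines $E^0\subset E$ along which $E'$ is smooth and meets $S$ transversally in $E$.

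Consider the rational quotient of the normalization of $E'$ by $V$~\cite[IV.4.16]{Ko96}. It is a proper morphism on a dense open subset, and its fibers are the classes of points joined by chains of curves of $V$. Let $\Pi$ be a general fiber. It is normal, irreducible and of dimension at least two. All its curves are numerically proportional to $\ell$ in $S'$~\cite[IV.3.13.3]{Ko96}. So $S|_\Pi\equiv n_jH|_\Pi$ is an ample Cartier divisor, and it is connected.

Small deformations of $\ell$ meet $E^0$, so $E^0$ dominates the quotient. Therefore $\Pi\cap E^0$ is nonempty and smooth of dimension $\dim\Pi-1$. It is a union of lines, and we may take $\ell$ to be one of them. All curves in its closure are $G$-parallel, so it has dimension one because the ruling is isolated. Thus $\Pi$ is a surface, and $S|_\Pi=\ell$ by connectedness. From $1=H\cdot\ell=n_jH^2\cdot\Pi$ we get $n_j=1$ and $\ell^2=1$. A normal surface with an ample smooth rational curve of self-intersection one in its smooth locus is $\PP^2$.

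The conductor divisor of $E'$ is disjoint from the ample curve $\ell$, and hence from $\Pi$. So $\Pi$ is embedded in $E'$. It is a smooth fiber of a flat morphism to a smooth base, so $E'$ is smooth along $\Pi$ and $N_{\Pi/E'}$ is trivial. Since $\sO(E')|_\Pi=\sO(-1)$, the normal bundle in $S'$ is as stated. For $i\notin I$ the divisor $X_i\cap S'$ is disjoint from $\ell$, and hence from $\Pi$.
\end{proof}

\begin{lemma}\label{linear}
The formal scheme $\hat{X}_K$ has unobstructed deformations in the following cases:
\begin{enumerate}
\item $n_j\leq0$, $n_k\leq0$ and $K=\ell$;
\item $J\neq\emptyset$, $n_j>0\geq n_k$ and $K=\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $I'=I$ in the first case and $I'=I\setminus\{j\}$ in the second. Then $|I'|\geq2$ and $n_i\leq0$ for $i\in I'$. The conormal sheaf of $K$ in $X$ is an extension of $\sO^a\oplus\sO(1)$ by $\bigoplus_{i\in I'}\sO(-n_i)$, and it splits. Let $M\to K$ be the total space of
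\[
\sO^a\oplus\sO(-1)\oplus\bigoplus_{i\in I'}\sO(n_i).
\]
The normal cone of $K$ in $X$ is the hypersurface $X'=\{\prod_{i\in I}x_i=0\}$ of $M$. Here the $x_i$, $i\in I'$, are fiber coordinates, and in the second case $x_j$ is the equation of $\ell$ in $\Pi$. We grade sheaves on $M$ by the scaling action on the fibers, and we use the exact sequence
\[
0\to T_M(-X')\to T_M(-\log X')\to T_{X'}\to0 .
\]

In the first case the graded pieces of $T_M(-\log X')$ are extensions of line bundles of degree at least $-1$ on $\PP^1$. In the second case they are extensions of line bundles on $\PP^2$, because $T_{\PP^2}(-\log\ell)=\sO(1)^2$. In both cases they have no $H^1$.

The graded pieces of $T_M(-X')$ have no $H^2$. This is clear on $\PP^1$. On $\PP^2$ they are extensions of the bundles $T_{\PP^2}$, $\sO$, $\sO(-1)$ and $\sO(n_i)$, twisted by $\sO(b-L\cdot\ell)$ with $b\geq0$. The claim follows because $L\cdot\ell<0$ and
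\[
n_i-L\cdot\ell=-1-\sum_{i'\in I'\setminus\{i\}}n_{i'}\geq-1 .
\]
Hence no graded piece of $T_{X'}$ has an $H^1$.

The formal schemes $\hat{X}_K$ and $\hat{X}'_K$ are locally isomorphic, by isomorphisms which induce the identity on the normal cone. The obstructions to gluing these isomorphisms order by order lie in $H^1$ of the graded pieces of $T_{X'}$. Therefore $\hat{X}_K\cong\hat{X}'_K$, and the first order deformations of this formal scheme are the sections of its sheaf $T^1$.

Every such section lifts to a section of $\sO_M(X')$ on $\hat{M}_K$. Indeed, $\sO_M(X')\to T^1_{X'}$ is a direct sum of maps indexed by the monomials in the fiber coordinates. Each of them is an isomorphism, or has target zero, or is the restriction of a line bundle from $\PP^2$ to a line. All of these are surjective on sections. So the deformations of the equation of $X'$ give all first order deformations. They are unobstructed, and the standard criterion applies.
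\end{proof}

\begin{lemma}\label{double}
If $J=\emptyset$, then $\hat{X}_\ell$ has unobstructed deformations.
\end{lemma}
\begin{proof}
All completions are along $\ell$. We have $\hat{X}=\hat{X}_j\cup\hat{X}_k$, and we may assume that $n_k<0$. The normal bundle of $Y$ in $X_j$ is $N_k$. So the conormal bundles of $\ell$ in $Y$ and in $X_j$ are nef. Filtering by the powers of the ideal of $\ell$, we get
\[
H^1(\sO_{\hat Y})=H^1(T_{\hat Y})=H^1(T_{\hat{X}_j}(-\log Y))=H^1(T_{\hat{X}_j}(-Y))=0 .
\]
As in the previous proof, $\hat{X}_j$ is the completion of the total space of $N_k$ over $\hat Y$. Also $N_k\cong n_kH$ on $\hat Y$.

Let $(V_A,Y_A)$ be a deformation of the pair $(\hat{X}_k,\hat{Y})$ over an Artin ring $A$. Put $N=-n_k(K_{V_A/A}+Y_A)$, and let $g$ be a section of $N(Y_A)|_{Y_A}$ which vanishes modulo $m_A$. Choose local lifts $\tilde g$ of $g$ to $V_A$, also vanishing modulo $m_A$. Consider the hypersurfaces $x_jx_k=\tilde g$ in the total space of $N$, where $x_j$ is the equation of $Y_A$ and $x_k$ is the fiber coordinate. Two lifts differ by a unique multiple of $x_j$. So these hypersurfaces are glued by nilpotent translations of $x_k$, and they define a deformation of $\hat{X}$.

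The triples $(V_A,Y_A,g)$ are unobstructed. Indeed, the pair lifts because there is no $H^2$ on a curve. The section lifts because every deformation of $\hat{Y}$ together with a line bundle is trivial.

It remains to check surjectivity on tangent spaces. The sections $g$ give all of $H^0(T^1_{\hat X})$. The exact sequence
\[
0\to T_{\hat{X}_j}(-Y)\to T_{\hat X}\to T_{\hat{X}_k}(-\log Y)\to0
\]
shows that $H^1(T_{\hat X})$ injects into $H^1(T_{\hat{X}_k}(-\log Y))$. So the triples with $g=0$ give all of $H^1(T_{\hat X})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unob}]
Let $\xi\in H^1(D,L)$ be the obstruction of a deformation $X_A$. By Lemma~\ref{mv} and Theorem~\ref{lines}(2), it suffices to show that $\xi$ vanishes on $\hat{Y}_\ell$ for all $Y$ and $\ell$ as above.

If $J=\emptyset$, this follows from Lemma~\ref{double}. If $J\neq\emptyset$ and at most one of $n_j$, $n_k$ is positive, it follows from Lemma~\ref{linear}, after exchanging $j$ and $k$ if necessary.

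Suppose finally that $J\neq\emptyset$ and that $n_j$ and $n_k$ are both positive. Let $\Pi$ be the plane of Lemma~\ref{plane}, and put
\[
D'=X_k\cap\bigcup_{i\in J}X_i\subset D .
\]
The normal cone of $\Pi$ in $D'$ is a union of coordinate hyperplanes in a split vector bundle. So the graded pieces of $L|_{D'}$ along $\Pi$ are sums of line bundles on $\PP^2$, and $H^1(\hat{D}'_\Pi,L)=0$. Near $\ell$, the boundary $B$ of $Y$ is $D'\cap Y$. Hence $\xi$ vanishes on $\hat{B}_\ell$, and its restriction to $\hat{Y}_\ell$ comes from $H^1(\hat{Y}_\ell,L-B)$. This group is zero, because $(L-B)\cdot\ell=n_j+n_k>0$ and the conormal bundle of $\ell$ in $Y$ is nef.
\end{proof}

\begin{remark}
The group $H^1(\hat{Y}_\ell,L)$ vanishes when $L\cdot\ell=-1$. Hence, under the assumptions of this section, $H^1(T^1_X)=0$ unless $D$ contains a curve of anticanonical degree one on which $T^1_X$ has degree at most $-2$.
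\end{remark}

\section{Smoothings of Fanos}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that (2) holds. Then $W$ is a log canonical center of $(\sX,X)$, so $\sX$ is smooth at its general point. This means that the section of $T^1_X$ defined by $\sX$ does not vanish there.

Suppose that (1) holds. By Theorem~\ref{unob}, $\mathrm{Def}(X)$ is smooth. Embed $X$ by a large multiple of $H$. Since $H^2(\sO_X)=0$, the germ of the Hilbert scheme at $X$ is smooth over $\mathrm{Def}(X)$, and hence smooth. Since $H^2(T_X)=0$, every section of $T^1_X$ comes from a first order deformation, and therefore from a projective family $\sX\to\Delta$ over a smooth curve.

Take a section $s$ as in (1) and such a family. \'Etale locally at a point of $D$, the family is given by $x_0\cdots x_k=tg$, with $g|_D=s$. Put $g'=\partial(tg)/\partial t$, so that $g'|_D=s$. Where $g'\neq0$, the space $\sX$ is smooth and $X$ is a simple normal crossing divisor. The singular locus of $\sX$ meets $X$ only in the zero locus of $s$, so $\sX$ is normal near $X$.

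The function $g'$ is not identically zero on any stratum of $X$. Hence $(X,\epsilon\,\mathrm{div}\,g')$ is semi-log canonical for small $\epsilon>0$. By inversion of adjunction~\cite{Ka07}, the pair $(\sX,X+\epsilon\,\mathrm{div}\,g')$ is log canonical near $X$. So no log canonical center of $(\sX,X)$ lies in $\{g'=0\}$. After shrinking $\Delta$, the pair $(\sX,X)$ is therefore dlt. The general fiber is log terminal and Gorenstein, hence canonical. It is Fano because ampleness is an open condition.
\end{proof}

The second part of the next result is the Fano case of the smoothing theorem of~\cite{FFR21}, without the assumption on the anticanonical system.

\begin{theorem}\label{sm}
Let $X$ be a normal crossing Fano variety, and let $s$ be a section of $T^1_X$ which is not identically zero on $W$.
\begin{enumerate}
\item The general fibers of any two smoothings of $X$ are deformation equivalent.
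\item If the zero scheme of $s$ on every stratum contained in $D$ is smooth, then $X$ is smoothable.
\end{enumerate}
In particular, a normal crossing Fano variety is smoothable whenever $T^1_X$ is globally generated.
\end{theorem}
\begin{proof}
The point $X$ lies on only one irreducible component of the Hilbert scheme, and the smooth members form a connected open subset of it. This proves (1).

For (2), take the family constructed above. Near a point of $D$ where $s\neq0$ it is semistable. Near a zero of $s$, there is a coordinate $z$ along the smallest stratum through the point such that $\partial g/\partial z\neq0$. The derivative of $x_0\cdots x_k-tg$ with respect to $z$ is then nonzero for $t\neq0$. So the nearby fibers are smooth. The last assertion follows from Bertini's theorem.
\end{proof}

\section{Examples.}

The first example satisfies the conditions of Theorem~\ref{main} and has a nonzero obstruction space. The second does not satisfy them and is obstructed.

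\begin{example}\label{ex1}
Let $V$ be the blow up of $\PP^3$ along a line, with hyperplane class $h$ and exceptional divisor $E=\{e=0\}$. Let $M\to V$ be the $\PP^2$-bundle with homogeneous coordinates $w$ of class $\zeta$ and $x_1,x_2$ of class $\zeta-(h-E)$. The class $\zeta$ is base point free. Let $x_0$ be the equation of a general quadric, and put
\[
X=\{x_0x_1x_2=0\}\subset M .
\]
Then $-K_X=h+(h-E)+\zeta$ is ample, so $X$ is a normal crossing Fano fourfold with three components. We have $T^1_X=\sO_D(2\zeta+2E)$, and the section $w^2e^2$ is not identically zero on $W$. Hence $\mathrm{Def}(X)$ is smooth.

The surface $W$ is a quadric blown up at two points, with exceptional curves $E_1$ and $E_2$, and $T^1_X|_W=\sO_W(2E_1+2E_2)$. So every section of $T^1_X$ vanishes doubly on $E_1+E_2$ in $W$, and the criteria of~\cite{Tz15} and~\cite{FFR21} do not apply. Moreover, the restriction map
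\[
H^1(V,2E)\cong H^0(\PP^1,\sO(2))\longrightarrow H^1(W,2E_1+2E_2)\cong\mathbb{C}^2
\]
is evaluation at two points, so it is surjective. After multiplication by $w^2$ it factors through $H^1(T^1_X)$. Therefore $H^1(T^1_X)\neq0$.
\end{example}

\begin{example}\label{ex2}
Let $z_0,z_1$ be coordinates on $\PP^1$, of class $h$. Let $M\to\PP^1$ be the $\PP^2$-bundle with coordinates $w,y,x$ of classes $\zeta$, $\zeta-h$, $\zeta-2h$. The surface $X=\{z_0xy=0\}$ has normal crossings, and $-K_X=\zeta+h$ is ample. The bundle $T^1_X$ has degree $-2$ on the curve $C=\{x=y=0\}$, so all its sections vanish at the point $W\in C$.

The surfaces $z_0xy=t(xw+y^2)$, $t\neq0$, are conic bundles without singular fibers. They contain the curve $C$, which has anticanonical degree one. So $X$ deforms to $\mathbb{F}_1$.

Now consider the $\PP^3$-bundle with coordinates $w$ of class $\zeta$ and $u_0,u_1,y$ of class $\zeta-h$, and in it the family
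\[
z_1u_0-z_0u_1=tw,\qquad u_0y=tu_1^2 .
\]
The substitution $u_i=z_ix$ identifies its central fiber with $X$. For $t\neq0$ the coordinate $w$ can be eliminated, and the fiber is $\PP^1\times\PP^1$. Since $\mathbb{F}_1$ and $\PP^1\times\PP^1$ are not deformation equivalent, $\mathrm{Def}(X)$ is reducible. Thus the hypothesis on $T^1_X$ cannot be removed from Theorem~\ref{unob} or from Theorem~\ref{sm}(1).
\end{example}

\begin{thebibliography}{BCHM10}
\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23, 2010, 405-468.
\bibitem[Bo87]{Bo87} J.-F. Boutot, \textit{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88, 1987, 65-68.
\bibitem[Br13]{Br13} M. Brown, \textit{Singularities of Cox rings of Fano varieties}, J. Math. Pures Appl. 99, 2013, 655-667.
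\bibitem[Ca12]{Ca12} C. Casagrande, \textit{On the Picard number of divisors in Fano manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 45, 2012, 363-403.
\bibitem[FFR21]{FFR21} S. Felten, M. Filip, H. Ruddat, \textit{Smoothing toroidal crossing spaces}, Forum Math. Pi 9, 2021, e7.
\bibitem[FZ26]{FZ26} S. Felten, M. Zach, \textit{Log Hodge--de Rham degeneration beyond the toroidal case}, arXiv:2611.19580.
\bibitem[Fr83]{Fr83} R. Friedman, \textit{Global smoothings of varieties with normal crossings}, Ann. of Math. 118, 1983, 75-114.
\bibitem[Fn14]{Fn14} O. Fujino, \textit{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. 1, 2014, 194-228.
\bibitem[KFu14]{Fuj14} K. Fujita, \textit{Simple normal crossing Fano varieties and log Fano manifolds}, Nagoya Math. J. 214, 2014, 95-123.
\bibitem[TFu90]{Fu90} T. Fujita, \textit{On Del Pezzo fibrations over curves}, Osaka J. Math. 27, 1990, 229-245.
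\bibitem[GOST15]{GOST15} Y. Gongyo, S. Okawa, A. Sannai, S. Takagi, \textit{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24, 2015, 159-182.
\bibitem[Ka07]{Ka07} M. Kawakita, \textit{Inversion of adjunction on log canonicity}, Invent. Math. 167, 2007, 129-133.
\bibitem[KN94]{KN94} Y. Kawamata, Y. Namikawa, \textit{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi-Yau varieties}, Invent. Math. 118, 1994, 395-409.
\bibitem[Ko96]{Ko96} J. Koll\'ar, \textit{Rational Curves on Algebraic Varieties}, Springer-Verlag, 1996.
\bibitem[Ko13]{Ko13} J. Koll\'ar, \textit{Singularities of the Minimal Model Program}, Cambridge University Press, 2013.
\bibitem[Li69]{Li69} J. Lipman, \textit{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IHES 36, 1969, 195-279.
\bibitem[Lo19]{Lo19} K. Loginov, \textit{On semistable degenerations of Fano varieties}, arXiv:1909.08319.
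\bibitem[Tz15]{Tz15} N. Tziolas, \textit{Smoothings of Fano varieties with normal crossing singularities}, Proc. Edinb. Math. Soc. 58, 2015, 787-806; arXiv:1005.0531.
\end{thebibliography}
\end{document}
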